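# Eternal Forced Mean Curvature Flows with Large Forcing Term - Classification.

Claude

*Autonomous unpublished manuscript*

**Abstract:** Let $M$ be any closed riemannian manifold. We show that, when the forcing term is large, the eternal forced mean curvature flows of convex embedded balls in $M$ are parametrised by $M$ itself, and that time translation acts on them as a gradient flow close to that of the scalar curvature. No non-degeneracy, pinching or diameter hypothesis is made. When the scalar curvature is of Morse-Smale type, this determines the Morse complex of convex Alexandrov embedded spheres.

## 1 - Introduction.

**1.1 - Background.** Ye [19] constructed a sphere of large constant mean curvature near each non-degenerate critical point of the scalar curvature $S$. Smith [17] proved a parabolic counterpart: when $S$ is of Morse-Smale type, each relatively compact gradient line of $S$ is followed by an eternal forced mean curvature flow of small spheres. His aim was a Morse homology theory for convex Alexandrov embedded spheres. In [17, Section 1.3] he leaves open the two further statements which this requires: that these flows are non-degenerate, and that there are no others.

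The closest results known to us are also due to Smith. In [18], he treats flat tori with a non-constant forcing term, for flows which are assumed to be pinched, non-collapsed and of bounded diameter. In [16], he treats stationary solutions in general manifolds, where uniqueness is proven for spheres whose diameter is assumed to be at most a fixed multiple of the reciprocal of the mean curvature. In other directions, Pacard and Xu [13] removed the non-degeneracy hypothesis from Ye's existence theorem by perturbing $S$, and Alikakos and Freire [1] showed that small, almost round spheres follow $\nabla S$, to leading order, under the volume preserving flow.

Here we construct eternal flows for every metric on every closed manifold, and we prove both of the statements left open in [17].

**1.2 - Notation, Terminology and Main Results.** Let $(M,g)$ be a closed, connected riemannian manifold of dimension $m+1\geq2$. As in [17], $S:=\operatorname{Tr}(\operatorname{Ric})/m(m+1)$ is the normalised scalar curvature, and mean curvature is the average of the principal curvatures. We do not normalise $\operatorname{Ric}$. Denote
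$$c_m:=\frac{m+1}{2(m+3)}.$$

Let $e_t:B^{m+1}\to M$ be a smooth family of immersions of the closed ball. We write $\Omega_t$ for the ball with the induced metric and $\Sigma_t$ for its boundary, which is an **Alexandrov embedded sphere**. Let $N$, $A$ and $H$ be the outward unit normal, shape operator and mean curvature of $\Sigma_t$. We call $\Omega_t$ **convex** when $A\geq0$. The family is a **forced mean curvature flow** with forcing term $1/s$ when
$$\langle\partial_te,N\rangle=1/s-H\tag{1}$$
along the boundary. Up to a constant factor, this is the downward $L^2$ gradient flow of $\operatorname{Area}-(m/s)\operatorname{Vol}$. We identify flows which differ by reparametrisation of the ball.

We call a flow **admissible** when it is defined for all $t\in\mathbb R$, when $\sup_t\operatorname{Vol}(\Omega_t)<\infty$, and when $\Omega_t$ is convex for all sufficiently negative $t$. No uniformity is required in these conditions. In particular, every eternal flow of convex embedded balls is admissible.

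Fix an integer $k\geq3$. Below, the constant $C$ and the meaning of "sufficiently small" depend only on $(M,g)$ and $k$.

**Theorem 1.2.1, Existence.** *For all sufficiently small $s>0$, there exist a function $S_s$ and a metric $g_s$ over $M$, and a function $u_s$ over its unit tangent bundle, such that*
$$\|S_s-S\|_{C^k}+\|g_s-g\|_{C^k}+\|u_s\|_{C^k}\leq Cs^2,$$
*with the following properties. The spheres*
$$\Sigma_{s,p}:=\{\exp_p(s(1+u_s(x))x)\ |\ x\in T_pM,\ |x|=1\},\qquad p\in M,$$
*are smooth and pairwise distinct, and bound strictly convex embedded balls $\Omega_{s,p}$. For a curve $\gamma$ in $M$, the family $t\mapsto\Omega_{s,\gamma(s^2t)}$ solves (1) if and only if $\gamma$ is an integral curve of*
$$X_s:=c_m\nabla^{g_s}S_s.$$

Our main result is that this list is complete.

**Theorem 1.2.2, Classification.** *For all sufficiently small $s>0$, every admissible flow with forcing term $1/s$ is equal to $t\mapsto\Omega_{s,\gamma(s^2t)}$ for a unique integral curve $\gamma$ of $X_s$.*

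The map $\gamma\mapsto\gamma(0)$ thus identifies the set of admissible flows with $M$.

A complete integral curve, or an eternal flow, is **non-degenerate** when its linearised equation defines a surjective operator between the usual Hölder spaces of bounded sections (see Section 4.1). The function $S$ is of **Morse-Smale** type when its critical points and complete gradient lines are all non-degenerate.

**Theorem 1.2.3, The Morse Complex.** *Suppose that $S$ is of Morse-Smale type. For all sufficiently small $s>0$:*

*(i) every admissible flow with forcing term $1/s$ is non-degenerate;*

*(ii) a homeomorphism of $M$ carries the oriented orbits of $\nabla S$ onto those of $X_s$;*

*(iii) the convex Alexandrov embedded spheres of constant mean curvature $1/s$ correspond bijectively to the critical points $p$ of $S$, and have Morse index $1+\operatorname{Ind}(-S,p)$.*

*The complex generated over $\mathbb Z_2$ by these spheres, whose boundary operator counts connecting flows, is therefore the Morse complex of $-S$ shifted by one degree. Its homology is $H_{*-1}(M;\mathbb Z_2)$.*

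We also recover the main theorem of [17], with a hypothesis on one curve only.

**Corollary 1.2.4.** *In any riemannian manifold, let $\gamma$ be a non-degenerate, complete integral curve of $c_m\nabla S$ with relatively compact image. For small $s$, there exists an eternal flow with forcing term $1/s$ whose slice at time $t$ is a radial graph of radius $s+O(s^3)$ about a point at distance $O(s^2)$ from $\gamma(s^2t)$, uniformly in $t$.*

**1.3 - Discussion.** The conditions in Theorem 1.2.2 are all needed.

- In a flat torus, round balls with $\dot r=1/s-1/r$ and $r>s$ form eternal, convex, immersed flows of unbounded volume.
- In a flat torus with $m\geq2$, tubes about closed geodesics give convex stationary solutions which are not balls.
- In certain metrics, Butscher and Mazzeo [6] construct embedded spheres of arbitrarily large constant mean curvature which resemble long chains of round spheres. Thus convexity cannot be omitted, nor replaced by mean convexity.

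Likewise, we show in Section 4.2 that Corollary 1.2.4 fails for degenerate curves. This is why $S$ must be replaced by $S_s$ for general metrics.

For stationary flows, Theorem 1.2.2 says that the convex Alexandrov embedded spheres of mean curvature $1/s$ are exactly those $\Sigma_{s,p}$ for which $dS_s(p)=0$. For this class, it removes the diameter hypothesis of [16, Theorem III].

The spheres move towards increasing scalar curvature, as in [1]. The opposite sign appears in [17, Equation (1)], but the main theorem there is stated up to reparametrisation of time.

**1.4 - Overview of Paper.** In Section 2, we describe a sphere by its centre and its shape, as in [1], [13] and [19], and we obtain Theorem 1.2.1 from Mielke's centre manifold theorem.

In Section 3, we prove Theorem 1.2.2. The main step is a non-collapsing estimate which does not depend on initial data. It uses Andrews' two-point maximum principle [2], which has been adapted to riemannian manifolds in [5], to Alexandrov immersions in [10], and to forced flows in [18]. In our case, the forcing term itself creates the non-collapsing. The estimate shows that, in the distant past, an admissible flow is everywhere modelled on a ball or a solid cylinder, and a topological argument excludes the cylinders.

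In Section 4, we prove the remaining statements.

## 2 - The Invariant Family of Spheres.

**2.1 - Centre and Shape.** From now on, we measure hypersurfaces using the metric $G:=s^{-2}g$, and we divide time by $ms^2$. Equation (1) becomes
$$\langle\partial_te,N\rangle=m(1-H),\tag{2}$$
which is the downward gradient flow of $\mathcal F:=\operatorname{Area}-m\operatorname{Vol}$. The curvature of $G$ and all its derivatives are $O(s^2)$. We always suppose that $s$ is sufficiently small.

Let $\overline\Delta$ be the Laplacian of $S^m$ and let $L:=\overline\Delta+m$. The kernel of $L$ consists of the linear functions. We identify it with $\mathbb R^{m+1}$, and denote the orthogonal projection onto it by $\Pi$. Let $W^j$ be the Sobolev space with norm $\|u\|_j:=\|(1-\overline\Delta)^{j/2}u\|_{L^2}$, and let $\hat W^j:=W^j\cap\operatorname{Ker}\Pi$. Fix $\ell:=k+m+2$. Then $L:\hat W^{\ell+2}\to\hat W^\ell$ is invertible.

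Let $\mathcal O$ be the bundle of $g$-orthonormal frames $\phi:\mathbb R^{m+1}\to T_pM$, and let $\operatorname{hor}_\phi(v)$ be the horizontal lift of $\phi v$. Define
$$e(s,\phi,u)(x):=\exp_p(s(1+u(x))\phi x),\qquad x\in S^m.\tag{3}$$
When $u$ is small and $\Pi u=0$, we call $p$ the **centre** of this sphere.

**Lemma 2.1.1.** *If $u$ is sufficiently $C^2$-small, then the sphere $e(s,\phi,u)$ has a unique centre. This centre varies smoothly with the sphere, and its $G$-distance from $p$ tends to $0$ with $u$.*

**Proof:** For small $v\in\mathbb R^{m+1}$, transport $\phi$ along the geodesic to $\exp_p(s\phi v)$, and let $u_v$ represent the same sphere in the new frame. The map $v\mapsto\Pi u_v$ is $C^1$-close to the corresponding map for the euclidean unit sphere, which vanishes at $0$ with derivative $-\operatorname{Id}$. By the inverse function theorem, it has a unique zero in a fixed ball about $0$, of size $O(|\Pi u|)$. Any centre lies in this ball, since unit geodesic spheres which are close have nearby centres. $\square$

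In the chart $y\mapsto\exp_p(s\phi y)$, the metric $G$ has matrix $g_\phi(sy)$, where $g_\phi$ is the matrix of $g$ in normal coordinates. If $\dot\phi=s\operatorname{hor}_\phi(v)$, then the point with coordinate $y$ moves with velocity $T_\phi(sy)v$ in this chart, where $T_\phi$ is smooth and, by the Jacobi equation, $T_\phi(y)=\operatorname{Id}+O(|y|^2)$. Along the graph $y=(1+u(x))x$, define
$$a:=G(x,N),\qquad b\cdot v:=G(T_\phi(sy)v,N)/a,\qquad f:=m(1-H)/a.$$
The normal speed of (3) is then $a(\dot u+b\cdot v)$, so that (2) reads
$$\dot u+b\cdot v=f.$$

The quantities $a$, $b$ and $f$ are smooth functions of $s$, $\phi$ and the $2$-jet of $u$, also for $s\leq0$. They differ by smooth multiples of $s^2$ from their values at $s=0$, which are independent of $\phi$. Since $\ell>m/2$, they define smooth maps of small $u\in W^{\ell+2}$ into $W^\ell$, with bounded derivatives. At $s=0$ and $u=0$, we have $b\cdot v=\langle x,v\rangle$, $f=0$ and $D_uf=L$.

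For small $u\in\hat W^{\ell+2}$, we may therefore define
$$V:=(\Pi b)^{-1}\Pi f,\qquad F:=f-b\cdot V-Lu\in\hat W^\ell.$$
Using a parallel frame along the curve of centres, (2) is equivalent to
$$\dot\phi=s\operatorname{hor}_\phi V(s,\phi,u),\qquad\dot u=Lu+F(s,\phi,u).\tag{4}$$
Since $\Pi L=0$, we have
$$V=V_0(u)+s^2V_1(s,\phi,u),\qquad F=F_0(u)+s^2F_1(s,\phi,u),\tag{5}$$
where all maps are smooth, and $V_0$ and $F_0$ vanish at $0$ together with their first derivatives.

**Lemma 2.1.2.** *If $\check u(x):=u(-x)$, then $V(-s,\phi,\check u)=-V(s,\phi,u)$. Furthermore,*
$$V(s,\phi,0)=mc_ms^3\phi^{-1}\nabla S+O(s^4),\qquad F(s,\phi,0)=\frac{s^2}3\operatorname{Ric}(\phi x,\phi x)+O(s^3).$$

**Proof:** The first identity follows from the change of coordinates $y\mapsto-y$. When $u=0$, we have $a=1$, and the standard expansion of the mean curvature of geodesic spheres gives
$$f=\frac{s^2}3\operatorname{Ric}(\phi x,\phi x)+\frac{s^3}4(\nabla_{\phi x}\operatorname{Ric})(\phi x,\phi x)+O(s^4).$$
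The first term is even, and so lies in $\operatorname{Ker}\Pi$. For the second, we use
$$\Pi(x^ax^bx^c)=\frac1{m+3}(\delta^{ab}x^c+\delta^{ac}x^b+\delta^{bc}x^a).$$
By the contracted Bianchi identity, its projection is $\frac{s^3}4\cdot\frac{2m(m+1)}{m+3}\phi^{-1}\nabla S$. Since $\Pi b=\operatorname{Id}+O(s^2)$, the result follows. $\square$

**2.2 - The Centre Manifold.** We use the following special case of [12, Theorem 4.1] (see also [7, Section 4]).

**Theorem 2.2.1, Mielke.** *Let $\mathcal X$ be a Hilbert space, and let $L$ be a closed, densely defined operator whose domain $\mathcal Y$ carries the graph norm. Suppose that $\|(L-i\lambda)^{-1}\|\leq C/(1+|\lambda|)$ for all real $\lambda$. Let $(R_1,R_2)$ be a $C^{r+2}$ map with bounded derivatives, $r\geq1$, from a neighbourhood of $0$ in $\mathbb R^d\times\mathcal Y$ into $\mathbb R^d\times\mathcal X$, which vanishes at $0$ together with its first derivative. Consider the system*
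$$\dot z=R_1(z,u),\qquad\dot u=Lu+R_2(z,u).$$
*There exist neighbourhoods $U_1\subseteq\mathbb R^d$ and $U_2\subseteq\mathcal Y$ of $0$, and a $C^r$ map $\Psi:U_1\to U_2$ with $\Psi(0)=0$, such that:*

*(i) every solution of $\dot z=R_1(z,\Psi(z))$ in $U_1$ yields a solution $(z,\Psi(z))$ of the system;*

*(ii) every solution which remains in $U_1\times U_2$ for all $t\in\mathbb R$ satisfies $u=\Psi(z)$.*

This theorem is local, whereas $\phi$ ranges over all of $\mathcal O$. We therefore use a power of $s$ as a radial coordinate, which shrinks $\mathcal O$ to a point.

**Proposition 2.2.2.** *There exist $\eta>0$ and maps $u_s:\mathcal O\to\hat W^{\ell+2}$, tending to $0$ in $C^{k+2}$ as $s\to0$, whose graphs are invariant under (4). Every eternal solution of (4) with $\|u\|_{\ell+2}<\eta$ at all times lies in the graph of $u_s$.*

**Proof:** Embed $\mathcal O$ in the unit sphere of some $\mathbb R^d$. Extend $V_1$ and $F_1$ smoothly in $\phi$ over this sphere, and extend the fields $\operatorname{hor}(v)$, linearly in $v$, to tangent fields of this sphere. Let $\mu:=k+4$ and $z:=s^{1/\mu}\phi$. Then (4) becomes
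$$\begin{aligned}\dot z&=|z|^{\mu+1}\operatorname{hor}_{z/|z|}V(|z|^\mu,z/|z|,u),\\ \dot u&=Lu+F_0(u)+|z|^{2\mu}F_1(|z|^\mu,z/|z|,u).\end{aligned}$$
Each derivative in $z$ costs at most one power of $|z|$. The non-linear terms therefore extend across $z=0$ as $C^\mu$ maps with bounded derivatives, and they vanish at the origin together with their first derivatives. Since $L$ is self-adjoint and invertible over $\hat W^\ell$, the resolvent estimate holds.

Apply Theorem 2.2.1 with $r=k+2$, and define $u_s(\phi):=\Psi(s^{1/\mu}\phi)$. The first equation preserves the compact manifold $s^{1/\mu}\mathcal O$, which lies in $U_1$ for small $s$, and the result follows. $\square$

The solutions in the graph are eternal and small. If $(\phi,u)$ is one of them and $O$ is an orthogonal matrix, then $(\phi O,u\circ O)$ is another small eternal solution. Hence $u_s(\phi O)=u_s(\phi)\circ O$. Thus $u_s$ defines a function over the unit tangent bundle, and
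$$X_s(p):=\frac1{ms^3}\phi V(s,\phi,u_s(\phi))$$
is a well-defined vector field. The centres move by $\dot p=ms^4X_s$, that is, by $\dot p=s^2X_s$ in the original time.

**2.3 - The Reduced Flow.**

**Proposition 2.3.1.** *In the $C^{k+1}$ norm, $u_s=O(s^2)$ and $X_s=c_m\nabla S+O(s^2)$.*

**Proof:** Let $|\cdot|$ denote the $C^{k+1}$ norm of maps defined over $\mathcal O$. By invariance,
$$Lu_s=-F(s,\phi,u_s)+s\,du_s(\operatorname{hor}_\phi V(s,\phi,u_s)).\tag{6}$$
Since $u_s$ is bounded in $C^{k+2}$, (5) and (6) yield $|u_s|\leq C(s^2+|u_s|^2)$. As $|u_s|\to0$, it follows that $|u_s|=O(s^2)$.

Substituting this into (6) and using Lemma 2.1.2, we obtain $u_s=s^2w+O(s^3)$, where
$$w:=-\tfrac13L^{-1}\big(\operatorname{Ric}(\phi x,\phi x)\big)$$
is even in $x$. By (5),
$$V(s,\phi,u_s)=V(s,\phi,s^2w)+O(s^5),\qquad V(s,\phi,s^2w)=V(s,\phi,0)+O(s^4).$$
By Lemma 2.1.2, the smooth function $V(s,\phi,s^2w)$ is odd in $s$. It is therefore equal to $mc_ms^3\phi^{-1}\nabla S+O(s^5)$. $\square$

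**Proof of Theorem 1.2.1:** Since $u_s=O(s^2)$, the spheres bound strictly convex embedded balls. They are distinct by Lemma 2.1.1. They are smooth by parabolic regularity, being slices of classical solutions of (2).

For $\xi=\phi v\in T_pM$, let $J\xi$ be the normal speed of $\Sigma_{s,p}$ when $\dot p=s\xi$. Then, in $C^k$,
$$J\xi=a\big(b\cdot v+s\,du_s(\operatorname{hor}_\phi v)\big)=\langle x,v\rangle+O(s^2)|v|.\tag{7}$$
In particular, $J$ is injective. Invariance means that $m(1-H)=ms^3JX_s$, so a curve of centres yields a flow exactly when $\dot p=ms^4X_s$.

Now define
$$g_s(\xi,\xi):=\frac{m+1}{|S^m|}\int_{\Sigma_{s,p}}(J\xi)^2.$$
By (7), $g_s=g+O(s^2)$ in $C^k$. By the first variation formula, the function $\mathcal F_s(p):=\mathcal F(\Omega_{s,p})$ satisfies
$$s\,d\mathcal F_s(\xi)=\int_{\Sigma_{s,p}}m(H-1)J\xi=-\frac{ms^3|S^m|}{m+1}g_s(X_s,\xi).$$
Thus $X_s=c_m\nabla^{g_s}S_s$, where
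$$S_s:=\text{const}-\frac{m+1}{mc_m|S^m|s^2}\mathcal F_s.$$
By Proposition 2.3.1, $dS_s=dS+O(s^2)$ in $C^k$. We conclude by choosing the constant so that $S_s=S$ at one point. $\square$

## 3 - Concentration.

**3.1 - Preliminary Estimates.** When a solution of (2) is parametrised so that its boundary moves normally, the standard evolution equations are
$$\begin{aligned}(\partial_t-\Delta)e&=mN,\\ (\nabla_t-\Delta)N&=|A|^2N+O(s^2),\\ (\partial_t-\Delta)H&=(|A|^2+\operatorname{Ric}_G(N,N))(H-1).\end{aligned}\tag{8}$$
Here $\Delta$ is the covariant Laplacian along $\Sigma_t$, and the error is the ambient curvature term of the Codazzi equation. In addition,
$$\frac d{dt}\operatorname{Vol}=m\int_{\Sigma_t}(1-H),\qquad\frac d{dt}\mathcal F=-m^2\int_{\Sigma_t}(H-1)^2.\tag{9}$$

Distances in $\Omega_t$ are intrinsic. We say that an interior point $q(t)$ is **at rest** when $e_t(q(t))$ is constant. Such a point may be continued in either direction of time until it meets the boundary.

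**Lemma 3.1.1.** *The distance $D(t)$ from a point at rest to $\Sigma_t$ satisfies, almost everywhere,*
$$\dot D\geq m(1-1/D-Cs),$$
*and in particular $\frac d{dt}D^2\geq-2m$. While the flow is convex, we also have $\dot D\leq m$.*

**Proof:** The function $D$ is locally Lipschitz. Where it is differentiable, the first variation of length gives $\dot D=m(1-H(y))$ for any nearest point $y\in\Sigma_t$. The second variation gives $H(y)\leq Cs\coth(CsD)\leq1/D+Cs$. Convexity gives $H(y)\geq0$. $\square$

**Lemma 3.1.2.** *Along an eternal flow of bounded volume, at every time, $\min H\leq1$ and the inradius of $\Omega_t$ is at most $1+Cs$.*

**Proof:** If $\min H>1$ at some time, then, by (8) and the inequality $|A|^2\geq mH^2$, this minimum thereafter dominates a solution of $\dot h=\frac12h^2(h-1)$ with $h>1$. This blows up in finite time, which is absurd.

If $D>1/(1-Cs)$ at some point and time, then $D\to\infty$ by Lemma 3.1.1. Along a shortest path to the boundary, we then find arbitrarily many disjoint unit balls, each isometric to a unit ball of $(M,G)$. This contradicts the volume bound. $\square$

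**Lemma 3.1.3.** *Let $\Omega$ be a convex immersed ball, and suppose that $10R$ is less than the convexity radius of $G$. Then each intrinsic ball $B_\Omega(q,R)$ is mapped isometrically onto a geodesically convex subset of $M$.*

**Proof:** In a compact, connected manifold whose boundary satisfies $A\geq0$, any two points are joined by a shortest path which is a geodesic ([4], see also [3]). The image of this path is minimising in $M$ when it is shorter than the injectivity radius. The immersion therefore preserves distances over $B_\Omega(q,2R)$. The geodesic joining two points of $B_\Omega(q,R)$ lies in $B_\Omega(q,2R)$, and thus in $B_\Omega(q,R)$, by convexity of the corresponding ball of $M$. $\square$

**3.2 - Non-Collapsing.** For $x\in\Sigma_t$, let $\tau(x,t)$ be the **cut distance**, that is, the greatest length for which the inward normal geodesic from $x$ minimises distance to $\Sigma_t$. Recall that $\tau$ is positive and continuous. Recall also that the end-point of this segment is either a focal point or the end-point of a second minimising segment.

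**Proposition 3.2.1.** *For sufficiently small $s$, every solution of (2) which is convex for $t\in[0,1]$ satisfies, over this interval,*
$$\tau(x,t)>\rho(x,t):=\frac t{8m(1+H(x,t))}.$$

**Proof:** By convexity, $|A|\leq mH$, so that
$$\rho\leq1/8,\qquad\rho|A|\leq1/8.\tag{10}$$

*Step 1: the normal exponential map.* Define $E(x,t,r):=\exp_{e(x,t)}(-rN)$ and $\nu:=-\partial_rE$. Fix $(x,t)$. Choose normal coordinates of $\Sigma_t$ at $x$ along principal directions $e_i$, with principal curvatures $\kappa_i$, and extend the $e_i$ by parallel transport in $r$. For $0\leq r\leq\rho$, the Jacobi equation and (10) give
$$E_i=(1-r\kappa_i)e_i+O(s^2r^2),\qquad\nabla_rE_i=-\kappa_ie_i+O(s^2r),\tag{11}$$
and these vectors are orthogonal to $\nu$. In particular, there are no focal points for $r\leq\rho$. We also have
$$\partial_tE-\sum_i\nabla_iE_i=(m-r|A|^2)\nu+O(s^2).\tag{12}$$
Indeed, in normal coordinates of $G$ about $e(x,t)$, write $\exp_z(v)=z+v+\mathcal R(z,v)$. Then $\mathcal R(0,\cdot)=0$, and both $\mathcal R$ and the Christoffel symbols are $O(s^2)$ in $C^2$ over the unit ball. By (8), applying $\partial_t-\Delta$ to the components of $e-rN$ gives the right-hand side of (12). The term $\mathcal R(e,-rN)$ contributes $O(s^2)$, because $D_v\mathcal R(0,\cdot)=0$ and the spatial derivatives of $(e,-rN)$ are bounded, by (10). The Christoffel terms at $E$ also contribute $O(s^2)$, by (11).

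Now let $q(x,t):=E(x,t,\rho(x,t))$. Then $q_i=E_i-\rho_i\nu$, and
$$\partial_tq-\sum_i\nabla_iq_i=\beta\nu-2\sum_i\rho_i\nabla_rE_i+O(s^2),\tag{13}$$
where $\beta:=m-\rho|A|^2-(\partial_t-\Delta)\rho$. By (8) and (10),
$$\beta=m-\frac1{8m(1+H)}-\frac{2\rho|A|^2}{1+H}+\frac{2|\nabla\rho|^2}\rho+O(s^2)\geq\frac12+\frac{2|\nabla\rho|^2}\rho.\tag{14}$$

*Step 2: the first contact.* The desired inequality holds at $t=0$. Suppose that it first fails at $(x,t)$. Since $q=q(x,t)$ is not focal, a second geodesic of length $\rho$ leaves $q$ in a unit direction $\omega\neq\nu$ and meets $\Sigma_t$ orthogonally at a point $y$. The function
$$Z(x',y',t'):=\operatorname{dist}_G(q(x',t'),e(y',t'))-\rho(x',t')$$
is smooth near $(x,y,t)$ and vanishes there. By Lemma 3.1.3, it is non-negative nearby for $t'\leq t$.

Let $\chi:=\langle\nu,\omega\rangle<1$. Since the derivative of $Z$ in $x'$ vanishes,
$$(1-\chi)\rho_i=-\langle E_i,\omega\rangle.\tag{15}$$
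Let $\sigma$ be the reflection of $T_qM$ which exchanges $\nu$ and $\omega$. By (15), the component of $q_i$ orthogonal to $\omega$ is
$$E_i-\rho_i(\nu-\omega)=\sigma E_i.$$
Let $Y_i$ be the parallel transport of $\sigma e_i$ from $q$ to $y$. These vectors form an orthonormal basis of $T_y\Sigma_t$.

*Step 3: the second variation.* Let $Z_{ii}$ be the second derivative of $Z$ along the geodesic of $\Sigma_t\times\Sigma_t$ with velocity $(e_i,Y_i)$. By the second variation formula for length,
$$\sum_iZ_{ii}=-mH(y)-\sum_i\langle\nabla_iq_i,\omega\rangle+\sum_iI_i-\Delta\rho,$$
where $I_i$ is the index form of the normal Jacobi field with end values $\sigma E_i$ and $Y_i$. This field minimises the index form. Comparing it with the linear interpolation in a parallel frame, and using (11), we obtain
$$\sum_iI_i\leq\frac1\rho\sum_i|e_i-E_i|^2+Cs^2\leq\rho|A|^2+Cs^2.$$
On the other hand,
$$\partial_tZ=m(1-H(y))-\langle\partial_tq,\omega\rangle-\partial_t\rho.$$
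The terms in $H(y)$ cancel, and (13) yields
$$0\geq\partial_tZ-\sum_iZ_{ii}\geq(1-\chi)\beta+2\sum_i\rho_i\langle\nabla_rE_i,\omega\rangle-Cs^2.\tag{16}$$

By (10) and (11), the endomorphism $e_i\mapsto E_i$ of $\nu^\perp$ is within $1/4$ of the identity, and $e_i\mapsto\nabla_rE_i$ has norm at most $1/(4\rho)$. Thus (15) gives $(1-\chi)|\nabla\rho|\geq\frac34\sqrt{1-\chi^2}$, and
$$\Big|2\sum_i\rho_i\langle\nabla_rE_i,\omega\rangle\Big|\leq\frac{|\nabla\rho|\sqrt{1-\chi^2}}{2\rho}\leq\frac23(1-\chi)\frac{|\nabla\rho|^2}\rho.$$
Combining this with (14) and (16), we obtain
$$0\geq\frac{1-\chi}2+\frac43(1-\chi)\frac{|\nabla\rho|^2}\rho-Cs^2\geq\frac{1-\chi}2+\frac{3(1+\chi)}{4\rho}-Cs^2\geq1-Cs^2.$$
This is absurd for small $s$. $\square$

**Proposition 3.2.2.** *Every admissible flow satisfies*
$$\int_{-\infty}^0\int_{\Sigma_t}(H-1)^2<\infty.$$

**Proof:** Let $t$ be sufficiently negative. By Proposition 3.2.1, applied over $[t-1,t]$, the normal segments of length $1/(8m(1+H))$ are disjoint in $\Omega_t$. By (11), the Cauchy-Schwarz inequality and (9), there is $c>0$ such that
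$$\operatorname{Vol}\geq c\int_{\Sigma_t}\frac1{1+H}\geq\frac{c\operatorname{Area}^2}{\int_{\Sigma_t}(1+H)}=\frac{c\operatorname{Area}^2}{2\operatorname{Area}-\frac1m\frac d{dt}\operatorname{Vol}}.$$
Since the volume is bounded, there is a sequence of times tending to $-\infty$ at which $\frac d{dt}\operatorname{Vol}\geq-m$. At these times, $c\operatorname{Area}^2\leq\operatorname{Vol}\cdot(2\operatorname{Area}+1)$. The area, and therefore $\mathcal F$, is bounded above along this sequence, and the result follows by (9). $\square$

**3.3 - Limits of Convex Flows.** Let $s_j\to0$, and let $\Omega^j_t$ be solutions of (2) for the metrics $s_j^{-2}g$, which are convex for $t\in[-1,0]$. We consider the condition
$$\int_{-1}^0\int_{\Sigma^j_t}(H-1)^2\longrightarrow0.\tag{17}$$

**Lemma 3.3.1.** *Suppose that $x_j\in\Sigma^j_0$ and $H(x_j)\leq2$. Then a subsequence of $(\Omega^j_0,x_j)$ converges smoothly, in the pointed sense, to a closed convex set $K\subseteq\mathbb R^{m+1}$ with non-empty interior and smooth boundary. If (17) holds, then $\partial K$ has constant mean curvature $1$.*

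**Proof:** Let $\delta:=1/(24m)$. By Proposition 3.2.1, the point $q$ at distance $\delta$ from $x_j$ along the normal lies at distance $\delta$ from $\Sigma^j_0$. Keep it at rest. By Lemma 3.1.1, $B(q,\delta/2)\subseteq\Omega^j_t$ for $-\delta/(2m)\leq t\leq0$.

Fix $R>1$ and take $j$ large. By Lemma 3.1.3, we may view $B_{\Omega^j_t}(q,R+3)$ as a geodesically convex set in normal coordinates about $q$. It contains the geodesic cone over $B(q,\delta/2)$ from each of its points. At points of $\Sigma^j_t$ in this set, it follows that
$$\langle\partial_r,N\rangle\geq\frac\delta{4(R+3)}.$$
Let $\varrho(\theta,t)$ be the length at which the ray from $q$ in the direction $\theta$ first meets the boundary. Then $\min(\varrho,R+2)$ is Lipschitz in $\theta$, uniformly in $j$ and $t$, and is smooth where $\varrho<R+2$.

Suppose that $\varrho(\theta,t)\geq R+1$. By the cone property, the segment of length $R+1/2$ of this ray is at a distance from $\Sigma^j_t$ which is bounded below in terms of $R$. By Lemma 3.1.1, it remains in the interior for a time which is also bounded below in terms of $R$.

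Consequently, if $\varrho(\theta_0,0)\leq R$, then $\varrho<R+2$ over a cylinder $B(\theta_0,c)\times[-c,0]$, where $c>0$ is independent of $j$. Over this cylinder, $\varrho\geq\delta/2$, its gradient is bounded, and (2) is a uniformly parabolic quasi-linear equation for $\varrho$ with uniformly smooth coefficients. The interior Hölder estimate for the gradient and the Schauder estimates [11, Chapters XII and IV] bound all derivatives of $\varrho$ over $B(\theta_0,c/2)\times[-c/2,0]$.

A diagonal argument in $R$ now yields the limit. It is convex because geodesics converge to straight lines. Finally, $H$ is uniformly Lipschitz over the smaller cylinders, so that (17) forces it to converge to $1$ there. $\square$

**Proposition 3.3.2.** *Suppose in addition that the flows are admissible and satisfy (17). Then the principal curvatures of $\Sigma^j_0$ converge uniformly to $1$.*

**Proof:** It suffices to prove this along a subsequence of any given subsequence. Write $\Omega^j:=\Omega^j_0$. By Lemma 3.3.1, $H$ does not take the value $2$ over $\partial\Omega^j$ for large $j$. Since $\min H\leq1$ and the boundary is connected, $H<2$ everywhere. Lemma 3.3.1 thus applies to every sequence of boundary points.

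By [8], a complete convex hypersurface of euclidean space with positive constant mean curvature is the product of a round sphere and a linear subspace. Every limit is therefore congruent to one of
$$K_n:=\{(y',y'')\in\mathbb R^{n+1}\times\mathbb R^{m-n}\ |\ |y'|\leq n/m\},\qquad1\leq n\leq m.$$
These models have distinct principal curvatures. By connectedness, and after passing to a subsequence, $n$ is the same for all limits. No model contains a ball of radius $2$, so the inradius of $\Omega^j$ is eventually less than $2$. We may thus take limits about arbitrary points of $\Omega^j$. It remains to show that $n=m$, which we do by retracting $\Omega^j$ onto a closed manifold of dimension $m-n$.

First, a bounded harmonic function over $K_n$ which vanishes on the boundary is zero. This follows by comparison with small multiples of the positive, proper, harmonic function $m+|y''|^2-\frac{m-n}{n+1}|y'|^2$.

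Let $w_j$ solve $\Delta w_j=n+1$ in $\Omega^j$ with zero boundary values. These functions are uniformly bounded. Otherwise, dividing by $\max|w_j|$ and taking a limit about points where this maximum is attained, the Schauder estimates would yield a non-zero harmonic function of the type just excluded. By the same uniqueness property, every pointed limit of $w_j$ is equal to $\frac12(|y'|^2-n^2/m^2)$.

For large $j$, the Hessian of $w_j$ therefore has, at every point, $n+1$ eigenvalues near $1$ and $m-n$ near $0$. Let $\pi_j$ be the spectral projection corresponding to the first group. It is smooth. Define $\zeta_j:=\pi_j\nabla w_j$. In every pointed limit, $\zeta_j$ converges smoothly to $(y',0)$. Thus, for large $j$,
$$\|\nabla\zeta_j-\pi_j\|<1/2\ \text{ in }\Omega^j,\qquad\langle\zeta_j,N\rangle>0\ \text{ on }\partial\Omega^j.$$

It follows that $\zeta_j$, viewed as a section of the bundle $\operatorname{Im}\pi_j$, is transverse to the zero section. Its zero set $P_j$ is a compact submanifold without boundary, of dimension $m-n$. The forward flow of $-\zeta_j$ preserves $\Omega^j$, and along it $\frac d{dt}|\zeta_j|^2\leq-|\zeta_j|^2$. This flow therefore converges uniformly to a retraction of $\Omega^j$ onto $P_j$.

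Since $\Omega^j$ is a ball, $P_j$ is non-empty and contractible. However, $H_{m-n}(P_j;\mathbb Z_2)\neq0$, and so $n=m$. $\square$

**3.4 - Classification.**

**Proof of Theorem 1.2.2:** Let $\eta$ be as in Proposition 2.2.2. Reduce it so that the derivative of $F_0:\hat W^{\ell+2}\to\hat W^\ell$ has norm at most $1/8$ over the ball of radius $\eta$, and so that Lemma 2.1.1 applies over this ball.

There exists $0<\epsilon<1$ with the following property. If $s<\epsilon$, and if the principal curvatures of a flow satisfy
$$|\kappa_i-1|<\epsilon\tag{18}$$
over $[t-1,t]$, then $\Omega_t$ is the embedded ball bounded by some $e(s,\phi,u)$, with $\Pi u=0$ and $\|u\|_{\ell+2}<\eta$. Indeed, as $\epsilon\to0$, the only possible limit in Lemma 3.3.1 is the unit ball. Since this is compact, the convergence is global, and Lemma 2.1.1 provides the centre.

Now consider an admissible flow. By Proposition 3.3.2, there is $\delta>0$, independent of the flow, such that (18) holds at time $t$ whenever $s<\delta$, the flow is convex over $[t-1,t]$, and $\int_{t-1}^t\int(H-1)^2<\delta$. By Proposition 3.2.2, (18) thus holds for all sufficiently negative $t$. Let $]-\infty,T[$ be the maximal such interval. Over this interval, the flow is given by a solution $(\phi,u)$ of (4) with $\|u\|_{\ell+2}<\eta$.

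Write $u=\bar u+u^\circ$, where $\bar u$ is the mean of $u$. Then $u^\circ$ only involves spherical harmonics of degree at least $2$, so that
$$\langle Lu^\circ,u^\circ\rangle_{\ell+1}\leq-\tfrac12\|u^\circ\|^2_{\ell+2}.$$
The function $F_0(\bar u)$ is constant, since it arises from a round euclidean sphere. It is therefore orthogonal to $u^\circ$, and (4) and (5) give
$$\begin{aligned}\frac12\frac d{dt}\|u^\circ\|^2_{\ell+1}&\leq-\frac12\|u^\circ\|^2_{\ell+2}+\|u^\circ\|_{\ell+2}\big(\|F_0(u)-F_0(\bar u)\|_\ell+Cs^2\big)\\&\leq-\frac14\|u^\circ\|^2_{\ell+1}+Cs^4.\end{aligned}$$
Since $u^\circ$ is bounded, integrating from $-\infty$ yields $\|u^\circ\|_{\ell+1}\leq Cs^2$. Hence the principal curvatures are equal to $(1+\bar u)^{-1}+O(s^2)$, and the inradius is at least $1+\bar u-Cs^2$. The two assertions of Lemma 3.1.2 now give
$$-Cs^2\leq\bar u\leq Cs.$$
Thus $|\kappa_i-1|\leq Cs<\epsilon/2$ for all $t<T$. By maximality, $T=\infty$, and by Proposition 2.2.2, $u=u_s(\phi)$ at all times. The curve $\gamma$ is unique because the spheres $\Sigma_{s,p}$ are distinct. $\square$

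## 4 - Non-Degeneracy.

**4.1 - The Linearised Flow.** Let $p(t)$ solve $\dot p=ms^4X_s$, and parametrise the corresponding flow by (3), using a parallel frame. The linearisations of the two equations are
$$\mathcal P\xi:=\nabla_t\xi-ms^4\nabla_\xi X_s,\qquad\mathcal D\psi:=\partial^\perp_t\psi-(\Delta+|A|^2+\operatorname{Ric}_G(N,N))\psi,$$
where $\psi$ is the normal variation and $\partial_t^\perp$ is the derivative along normal trajectories.

Fix $0<\alpha<1$. We view $\mathcal P$ as a map from $C^{1+\alpha/2}$ to $C^{\alpha/2}$ sections over $\mathbb R$. We view $\mathcal D$ as a map between the parabolic Hölder spaces $\mathcal C^{2+\alpha}$ and $\mathcal C^\alpha$ over $\mathbb R\times S^m$. All norms are uniform in time.

**Proposition 4.1.1.** *For sufficiently small $s$, and for every such curve, $\mathcal DJ=J\mathcal P$, and $J$ induces isomorphisms*
$$\operatorname{Ker}\mathcal P\cong\operatorname{Ker}\mathcal D,\qquad\operatorname{Coker}\mathcal P\cong\operatorname{Coker}\mathcal D.$$

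**Proof:** Every solution of $\mathcal P\xi=0$, bounded or not, arises from a variation through integral curves, and therefore satisfies $\mathcal DJ\xi=0$. These solutions span each fibre. Since $\mathcal DJ-J\mathcal P$ commutes with multiplication by functions of $t$, it vanishes.

Let $\hat{\mathcal C}^{j+\alpha}$ be the kernel of $\Pi$ in $\mathcal C^{j+\alpha}$, for $j=0,2$. By (7), it is a complement of the image of $J$, and the projection onto it along this image is
$$\operatorname{Id}-J(\Pi J)^{-1}\Pi=\operatorname{Id}-\Pi+O(s^2).$$
By Proposition 2.3.1, $\mathcal D=\partial_t-L+O(s^2)$ in operator norm. With respect to these splittings, $\mathcal D$ is therefore triangular. One diagonal entry is $\mathcal P$, and the other is an $O(s^2)$ perturbation of
$$\partial_t-L:\hat{\mathcal C}^{2+\alpha}\to\hat{\mathcal C}^\alpha.$$
Since $L$ has no spectrum on the imaginary axis over $\operatorname{Ker}\Pi$, this fixed operator is invertible by standard parabolic theory (c.f. [17, Section 4.4]). So is the perturbation, and the result follows. $\square$

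**Proof of Theorem 1.2.3:** For the gradient of a Morse function, non-degeneracy of all complete integral curves is equivalent to transversality of the stable and unstable manifolds (c.f. [15]). By the theorem of Palis and Smale [14], every vector field sufficiently $C^1$-close to such a gradient also has hyperbolic zeroes and transverse invariant manifolds, and is topologically equivalent to it. By Proposition 2.3.1, this applies to $X_s$, proving (ii). Assertion (i) then follows by Theorem 1.2.2 and Proposition 4.1.1.

By Theorem 1.2.2, the spheres in (iii) are the $\Sigma_{s,p}$ with $X_s(p)=0$. The Jacobi operator $\Delta+|A|^2+\operatorname{Ric}_G(N,N)$ of such a sphere is close to $L$. It thus has one eigenvalue near $m$ and $m+1$ eigenvalues near $0$, and all others are less than $-1$. Since $\mathcal DJ=J\mathcal P$, those near $0$ are the eigenvalues of $ms^4\nabla X_s(p)$.

The Morse index of the sphere is the number of positive eigenvalues, which is one more than the dimension of the unstable manifold of $p$. This dimension is preserved by the homeomorphism in (ii), and (iii) follows. Finally, a flow which converges smoothly to such spheres at both ends is admissible. Connecting flows therefore correspond exactly to connecting orbits of $X_s$, and so to those of $\nabla S$. $\square$

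**4.2 - Individual Gradient Lines.**

**Proof of Corollary 1.2.4:** A neighbourhood of the closure of the image of $\gamma$ embeds isometrically in a closed manifold, so we may suppose that $M$ is closed. The condition that $\exp_\gamma\xi$ be an integral curve of $X_s$ is an equation $\mathcal G_s(\xi)=0$ between the above Hölder spaces. By Proposition 2.3.1, $\mathcal G_s=\mathcal G_0+O(s^2)$ in $C^1$ near $0$, where $\mathcal G_0$ corresponds to $c_m\nabla S$.

We have $\mathcal G_0(0)=0$, and $D\mathcal G_0(0)$ is surjective with finite-dimensional kernel. The inverse function theorem, applied over a closed complement of this kernel, gives a solution $\xi=O(s^2)$. The result follows by Theorem 1.2.1. $\square$

**Proposition 4.2.1.** *There exist a closed surface, a constant integral curve of $\nabla S$, and a neighbourhood $U$ of its image, such that, for all sufficiently small $s$, no admissible flow remains in $U$.*

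**Proof:** Let $\varphi''=-r^3\varphi$ with $\varphi(0)=1$ and $\varphi'(0)=0$. Choose a closed surface containing the cylinder $|r|<1$ with metric $dr^2+\varphi(r)^2d\theta^2$. There $S=r^3$, so every point of $\{r=0\}$ is a constant integral curve. Let $U:=\{|r|<1/2\}$.

Suppose that admissible flows remain in $U$ for a sequence $s_j\to0$. By Theorem 1.2.2, their centres follow the gradient fields $X_{s_j}$, which therefore have zeroes $p_j\in\overline U$. The discs $\Omega_{s_j,p_j}$ have boundaries of constant geodesic curvature. Take rescaled normal coordinates about $p_j$ with first axis along $\nabla r$. These discs converge smoothly to the euclidean unit disc $\mathbb D$, and so admit conformal parametrisations $\Phi_j$ converging to the identity in $C^1(\overline{\mathbb D})$.

For a conformal metric on $\overline{\mathbb D}$ with constant boundary curvature, the Kazdan-Warner identity [9, Proposition 2.7] states that the derivative of the Gaussian curvature along the vector field $1-z^2$ has integral zero. Writing $r_j:=r(p_j)$, we have $r\circ\Phi_j=r_j+s_j(\operatorname{Re}z+o(1))$ in $C^1$, and the identity becomes
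$$\int_{\mathbb D}\big(r_j+s_j(\operatorname{Re}z+o(1))\big)^2\big(\operatorname{Re}(1-z^2)+o(1)\big)=0.$$
Dividing by $r_j^2+s_j^2$ and passing to a subsequence, we obtain
$$\int_{\mathbb D}(\lambda_1+\lambda_2\operatorname{Re}z)^2\operatorname{Re}(1-z^2)=0,\qquad\lambda_1^2+\lambda_2^2=1.$$
This is absurd, since $\operatorname{Re}(1-z^2)>0$ over $\mathbb D$. $\square$

## 5 - Bibliography.

[1] Alikakos N. D., Freire A., The normalized mean curvature flow for a small bubble in a Riemannian manifold, *J. Diff. Geom.*, **64**, (2003), 247–303

[2] Andrews B., Non-collapsing in mean-convex mean curvature flow, *Geom. Topol.*, **16**, (2012), 1413–1418

[3] Bartolo R., Caponio E., Germinario A., Sánchez M., Convex domains of Finsler and Riemannian manifolds, *Calc. Var. Partial Differential Equations*, **40**, (2011), 335–356

[4] Bishop R. L., Infinitesimal convexity implies local convexity, *Indiana Univ. Math. J.*, **24**, (1974), 169–172

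[5] Brendle S., An inscribed radius estimate for mean curvature flow in Riemannian manifolds, arXiv:1310.3439

[6] Butscher A., Mazzeo R., CMC hypersurfaces condensing to geodesic segments and rays in Riemannian manifolds, arXiv:0812.3133

[7] Groves M., Nilsson D., Spatial dynamics methods for solitary waves on a ferrofluid jet, arXiv:1706.00453

[8] Hartman P., On complete hypersurfaces of nonnegative sectional curvatures and constant $m$'th mean curvature, *Trans. Amer. Math. Soc.*, **245**, (1978), 363–374

[9] Jevnikar A., López-Soriano R., Medina M., Ruiz D., Blow-up analysis of conformal metrics of the disk with prescribed Gaussian and geodesic curvatures, arXiv:2004.14680

[10] Lambert B., Mäder-Baumdicker E., A note on Alexandrov immersed mean curvature flow, arXiv:2206.14060

[11] Lieberman G. M., *Second order parabolic differential equations*, World Scientific, (1996)

[12] Mielke A., Reduction of quasilinear elliptic equations in cylindrical domains with applications, *Math. Methods Appl. Sci.*, **10**, (1988), 51–66

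[13] Pacard F., Xu X., Constant mean curvature spheres in Riemannian manifolds, *Manuscripta Math.*, **128**, (2009), 275–295

[14] Palis J., Smale S., Structural stability theorems, in *Global Analysis*, Proc. Sympos. Pure Math., **14**, Amer. Math. Soc., (1970), 223–231

[15] Schwarz M., *Morse homology*, Progress in Mathematics, **111**, Birkhäuser, (1993)

[16] Smith G., Constant curvature hyperspheres and the Euler characteristic, arXiv:1103.3235

[17] Smith G., Eternal forced mean curvature flows II - Existence, arXiv:1508.05688

[18] Smith G., Eternal forced mean curvature flows III - Morse homology, arXiv:1601.03437

[19] Ye R., Foliation by constant mean curvature spheres, *Pacific J. Math.*, **147**, (1991), 381–396
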